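\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{op}{Open Problem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Relatively quasim\"obius images of uniform domains]{On relatively quasim\"obius images of uniform domains in real Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Uniform domain, relatively quasim\"obius map, broken tube, reflection, doubling set, neargeodesic.}

\begin{abstract}
Let $D$ be a $c$-uniform domain in a real Banach space, and let
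$f:\overline D\to\overline{D'}$ be a homeomorphism that maps $D$ onto a domain
$D'$ and is $\eta$-quasim\"obius relative to $\partial D$. In 1999 V\"ais\"al\"a
asked whether $D'$ must be $c'(c,\eta)$-uniform. We show that the answer is negative
in every infinite-dimensional Banach space, even for an involution of the whole
space that fixes $\partial D$ pointwise. We also prove that $D'$ is uniform
whenever $\partial D$ is doubling, with a constant that is polynomial in the
doubling constant. In an $n$-dimensional normed space, and for sufficiently large
$c$ and $\eta$, the best constant $c'$ grows exponentially with $n$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Quasiconformal maps between Banach spaces cannot be studied by means of volume or
moduli of path families. V\"ais\"al\"a's free theory \cite{Vai6,Vai5} replaces
these tools by the quasihyperbolic metric and by cross ratios. Uniform domains are
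the domains in which the two can be compared, so one needs to know which maps
preserve uniformity.

This paper settles a problem of V\"ais\"al\"a in which the map is controlled only
through distances to boundary points. We first state the problem and our results.
The remaining definitions are in Section \ref{sec-2}.

In what follows $E$ and $E'$ are real Banach spaces of dimension two or more, and
$D\varsubsetneq E$, $D'\varsubsetneq E'$ are domains. We write $|z|$ for the norm,
$d_D(z)$ for the distance from $z$ to $\partial D$, $\ell(\alpha)$ for the length of
an arc $\alpha$, and $\alpha[x,y]$ for its subarc between $x$ and $y$.

\begin{defin}\label{def-u}
The domain $D$ is \emph{$c$-uniform} if any $z_1,z_2\in D$ are the end points of a
rectifiable arc $\alpha\subset D$ such that
\begin{enumerate}
\item $\min_{j=1,2}\ell(\alpha[z_j,z])\le c\,d_D(z)$ for every $z\in\alpha$, and
\item $\ell(\alpha)\le c\,|z_1-z_2|$.
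\end{enumerate}
If only (1) is required, $D$ is \emph{$c$-John}. If only (2) is required, $D$ is
\emph{$c$-quasiconvex}. If lengths are replaced by diameters in both conditions,
$D$ is \emph{diameter $c$-uniform}.
\end{defin}

The basic invariance result concerns quasim\"obius (QM) maps; see Definition
\ref{def-qm}.

\begin{Thm}[{\cite[Theorem 6.26]{Vai6}}]\label{ThmA}
If $D$ is $c$-uniform and $f:D\to D'$ is an $\eta$-QM homeomorphism, then $D'$ is
$c'$-uniform with $c'=c'(c,\eta)$.
\end{Thm}

Huang, Li, Vuorinen and Wang showed that for coarsely quasihyperbolic (CQH) maps it
is enough to control cross ratios relative to the boundary. This answered
\cite[7.19]{Vai6}.

\begin{Thm}[{\cite[Theorem 1.1]{HLVW}}]\label{ThmB}
Let $D$ be $c$-uniform and let $f:D\to D'$ be $(M,C)$-CQH. Then $D'$ is uniform if
and only if $f$ has a homeomorphic extension $\overline D\to\overline{D'}$ that is
QM rel $\partial D$. The equivalence is quantitative.
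\end{Thm}

A second problem of V\"ais\"al\"a \cite[13.2.10]{Vai5}, not considered in
\cite{HLVW}, contains no quasihyperbolic hypothesis. It is restated as an open
question in \cite[Question 1.2]{ZR}.

\begin{op}\label{op}
Let $D$ be $c$-uniform, and let $f:\overline D\to\overline{D'}$ be a homeomorphism
with $f(D)=D'$ that is $\eta$-QM rel $\partial D$. Must $D'$ be $c'$-uniform with
$c'=c'(c,\eta)$?
\end{op}

The best partial answer known to us is due to Zhou and Rasila.

\begin{Thm}[{\cite[Theorem 1.3]{ZR}}]\label{ThmC}
In the situation of Open Problem \ref{op}, $D'$ is diameter $c_1(c,\eta)$-uniform.
If moreover $D'$ is $\psi$-natural, then $D'$ is $c'(c,\eta,\psi)$-uniform.
\end{Thm}

Domains in $\R^n$ are $\psi_n$-natural (see \cite{ZR}), so there $D'$ is uniform
with a constant that is allowed to depend on $n$. Our first theorem shows that the
answer to Open Problem \ref{op} is negative, and that this dependence on $n$ is
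unavoidable.

\begin{thm}\label{thm1}
There are absolute constants $c_0,K_0\ge1$ with the following property. Every real
Banach space $E$ with $3\le\dim E\le\infty$ is the disjoint union of two unbounded
domains $D$, $D'$ and their common boundary $\Sigma$ in $E$, and there is a
homeomorphism $f:E\to E$ with $f\circ f=\mathrm{id}$, $f|\Sigma=\mathrm{id}$ and
$f(D)=D'$, such that:
\begin{enumerate}
\item $D$ is $c_0$-uniform.
\item For all $x\in E$ and $a\in\Sigma$,
$$K_0^{-1}|x-a|\le|f(x)-a|\le K_0|x-a|.$$
In particular, with $f(\infty)=\infty$, the map $f$ is $\eta_0$-QM rel
$\partial D$, where $\eta_0(t)=K_0^4t$.
\item If $\dim E=\infty$, then $D'$ is neither John nor quasiconvex. If
$\dim E=n<\infty$ and $D'$ is $c'$-John or $c'$-quasiconvex, then
$c'\ge2^{n/3}/K_0$.
\end{enumerate}
\end{thm}

Thus neither the CQH hypothesis in Theorem \ref{ThmB} nor the naturality
hypothesis in Theorem \ref{ThmC} can be omitted. The second theorem gives a positive
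answer under a condition on $\partial D$ alone, with no further assumption on $f$,
$D'$ or the two spaces.

\begin{thm}\label{thm2}
In the situation of Open Problem \ref{op}, let $\partial D$ be $N$-doubling,
$N\ge2$. Then $D'$ is $N^{C}$-uniform, where $C$ depends only on $c$ and $\eta$.
\end{thm}

Let $U(E,c,\eta)\in[1,\infty]$ be the infimum of the constants $c'$ that work in
Open Problem \ref{op} for all $D\subset E$ and all $f$.

\begin{cor}\label{cor}
Let $c\ge c_0$ and $\eta\ge\eta_0$. If $\dim E=\infty$, then $U(E,c,\eta)=\infty$.
If $3\le\dim E=n<\infty$, then
$$2^{n/3}/K_0\le U(E,c,\eta)\le 5^{\,C(c,\eta)\,n}.$$
In particular, a power of $N$ is necessary in Theorem \ref{thm2}.
\end{cor}

The proof of Theorem \ref{thm2} follows the two-stage argument of \cite{HLVW}. There, the points of
an arc are first compared with nearby boundary points, which bounds diameters. The
arc is then cut into dyadic pieces, and diameters are turned into lengths piece by
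piece. Theorem \ref{ThmC} shows that the first stage does not need the CQH
hypothesis. For Theorem \ref{thm2} we keep both stages, and shorten each dyadic piece
by a packing argument. Theorem \ref{thm1} illustrates the fact that the first stage
does not see the length of a piece whose diameter is comparable to its distance from
the boundary.

The long pieces are V\"ais\"al\"a's broken tubes \cite{Vai04}, which are known to
separate diameter uniformity from uniformity. The new point is that the inside of such
a tube and its uniform outside can be exchanged by a reflection satisfying Theorem
\ref{thm1}(2). We fold the tubes by two shears, a device that goes back to Klee
\cite{Klee}.

Section \ref{sec-2} collects definitions, one known theorem and a lemma. Theorem
\ref{thm1} is proved in Section \ref{sec-3}, and Theorem \ref{thm2} and Corollary
\ref{cor} in Section \ref{sec-4}.

\section{Preliminaries}\label{sec-2}

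Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$, and
$s^+=\max\{s,0\}$. As in \cite{Vai5}, the closure and boundary of a domain are taken
in $\dot E=E\cup\{\infty\}$, so $\infty\in\partial D$ exactly when $D$ is unbounded.
In Definition \ref{def-u} it suffices to find a rectifiable path, since erasing loops
gives an arc with the same bounds. If $|z_1-z_2|\le d_D(z_1)/2$, the segment
$[z_1,z_2]$ satisfies both conditions with $c=1$.

\subsection{Quasihyperbolic distance and neargeodesics}

The quasihyperbolic length of $\alpha\subset D$ is
$\ell_k(\alpha)=\int_\alpha|dz|/d_D(z)$, and $k_D$ is the associated length metric.
An arc $\gamma$ is a \emph{$2$-neargeodesic} if $\ell_k(\gamma[x,y])\le2k_D(x,y)$ for
all $x,y\in\gamma$. Its subarcs are again $2$-neargeodesics.

\begin{Thm}[{\cite[Theorems 3.3 and 6.22]{Vai6}}]\label{ThmD}
Any two points of $D$ are joined by a $2$-neargeodesic. If $D$ is $c$-uniform, there is
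$c_2=c_2(c)\ge1$ such that every $2$-neargeodesic $\gamma$ with end points $x_1,x_2$
satisfies $\diam\gamma\le c_2|x_1-x_2|$ and
$$\min_{j=1,2}\diam\gamma[x_j,x]\le c_2\,d_D(x)\qquad(x\in\gamma).$$
\end{Thm}

The next two notions occur only in the statements of Theorems \ref{ThmB} and
\ref{ThmC}. A homeomorphism $f:D\to D'$ is \emph{$(M,C)$-CQH} if
$$(k_D(x,y)-C)/M\le k_{D'}(f(x),f(y))\le Mk_D(x,y)+C\qquad(x,y\in D).$$
The domain $D$ is \emph{$\psi$-natural} if each connected set $A\subset D$ has
$k_D$-diameter at most $\psi(r)$, where $r$ is the supremum of $|x-y|/d_D(x)$ over
$x,y\in A$, whenever this supremum is finite.

\subsection{Relatively quasim\"obius maps and doubling sets}

For four distinct points of $\dot E$ put
$$\tau(a,b,c,d)=\frac{|a-b|\,|c-d|}{|a-c|\,|b-d|},$$
where factors containing $\infty$ are omitted. Exchanging $b$ and $c$ inverts $\tau$.

\begin{defin}\label{def-qm}
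Let $A\subset X\subset\dot E$, and let $\eta$ be a homeomorphism of $[0,\infty)$. An
embedding $f:X\to\dot E'$ is \emph{$\eta$-QM rel $A$} if
$\tau(f(Q))\le\eta(\tau(Q))$ for every quadruple $Q=(a,b,c,d)$ of distinct points of
$X$ with $\{a,d\}\subset A$ or $\{b,c\}\subset A$. When $A=X$, the map is
\emph{$\eta$-QM}.
\end{defin}

Let $N$ be an integer. A set $X\subset E$ is \emph{$N$-doubling} if, for $x\in X$ and
$r>0$, the set $X\cap\overline B(x,2r)$ can be covered by $N$ closed balls of radius $r$
centered in $X$. For $\partial D$ this refers to its finite points. A set is
\emph{$r$-separated} if its points are at mutual distance at least $r$. Comparing
volumes, we see that in an $n$-dimensional normed space
\begin{equation}\label{pack}
\text{an $r$-separated subset of $\overline B(x,R)$ has at most $(1+2R/r)^n$ points.}
\end{equation}
Hence every subset of such a space is $5^n$-doubling.

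\subsection{A lemma on long curves in a ball}

\begin{lem}\label{coil}
Let $F\ne\{0\}$ be a normed space, and let $K=10^6$. There are
$L\in\{0,1,2,\dots,\infty\}$ and a map $\gamma$ from $I=[0,L]\cap\R$ into
$\overline B(0,K)\subset F$ such that $\gamma(0)=0$ and
\begin{equation}\label{sep}
100\min\{|s-t|,1\}\le|\gamma(s)-\gamma(t)|\le K|s-t|\qquad(s,t\in I).
\end{equation}
Here $L=\infty$ if $\dim F=\infty$, and $2^{m/3}/11\le L+1<\infty$ if
$\dim F=m<\infty$.
\end{lem}

\begin{proof}
Starting with a unit vector $x_0$, we choose $x_1,x_2,\dots$ in $\overline B(0,1)$ so
that each $x_j$ is at distance at least $1/4$ from every subspace spanned by at most
three of its predecessors. If $\dim F=\infty$, Riesz's lemma lets us continue forever.

Let $\dim F=m$. By \eqref{pack}, the points of $\overline B(0,1)$ within $1/4$ of a
subspace of dimension at most three are covered by $11^3$ balls of radius $1/2$. At step
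$j$ there are at most $j^3$ subspaces to avoid. So $x_j$ exists if
$11^3j^3\,2^{-m}<1$, and we take for $L$ the largest integer with $11L<2^{m/3}$.

Let $z=\sum a_jx_j$ have at most four nonzero terms. The coefficient with the largest
index has modulus at most $4|z|$, and deleting that term leaves a vector of norm at most
$5|z|$. Repeating this, we get $\max_j|a_j|\le500|z|$.

Let $\beta(t)=\sum\lambda_j(t)x_j$ be the piecewise affine path with $\beta(j)=x_j$,
written in barycentric coordinates. For $s<t$, the sum
$\sum_{j\ge i}(\lambda_j(t)-\lambda_j(s))$ is the length of $[s,t]\cap[i-1,i]$. For some
$i$ this is at least $\frac12\min\{t-s,1\}$. At most four of the summands are nonzero, so
one of them is at least $\frac18\min\{t-s,1\}$. Therefore
$|\beta(t)-\beta(s)|\ge\min\{t-s,1\}/4000$, and $\gamma=4\cdot10^5(\beta-x_0)$ has the
required properties.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec-3}

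We attach long straight tubes to a half-space and fold each of them into a bounded set.
The result is $D'$, and $D$ is its exterior.

\medskip
\noindent{\bf Basic assumption A.}
By the Hahn--Banach theorem, applied twice, $E$ is isomorphic with distortion at most
$12$ to $\R\times F\times\R$ with the norm
$$|(t,y,v)|=\max\{|t|,|y|,|v|\},$$
where $F$ is a closed subspace of codimension two. Such a change of norm affects only the
values of $c_0$ and $K_0$, so we assume that $E$ is this product. We also write points as
$(t,w)$ with $w=(y,v)$. Let $\gamma$, $I$ and $L$ be given by Lemma \ref{coil} for $F$.

\medskip
\noindent{\bf Constants and notation.}
We put $K=10^6$, $M=2(K+1)$ and
$$W=\{|y|\le8,\ t\le L+18\},\qquad V=W\cup\{t\le8\}.$$
For $k\in\mathbb Z$ let $H_k=10+\min\{|k|,L\}$, $b_k=(0,40k)\in F\times\R$ and
$\rho_k(w)=|w-b_k|$. The function
$$u(t,w)=\max\Big\{-t,\ \max_k\min\{H_k-t,\,3-\rho_k(w)\}\Big\}$$
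is $1$-Lipschitz. We set $D_0=\{u<0\}$, $\Sigma_0=\{u=0\}$ and $D_0'=\{u>0\}$. Thus
$$D_0'=\{t<0\}\cup\bigcup_k\{t<H_k,\ \rho_k<3\}.$$
The set $V$ contains the $2$-neighborhood of $\Sigma_0$. The disjoint cylinders
$$Z_k=\{-2\le t\le H_k+2,\ \rho_k\le6\}$$
lie in $W$.

\subsection{Several lemmas}

The first lemma folds the tubes.

\begin{lem}\label{fold}
There is a homeomorphism $\Theta:E\to E$ with the following properties.
\begin{enumerate}
\item $\Theta$ is the product of a homeomorphism of $\R\times F$ and the identity in $v$.
It fixes every point with $t\le9$.
\item For each $p\in V$, the map $\Theta$ agrees on $B(p,1/M)$ with an $M$-bilipschitz
homeomorphism $\Theta_p$ of $E$ onto itself.
\item $\Theta(W\cap\{t\ge-2\})\subset\{-2\le t\le39,\ |y|\le M\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in I$ and $y\in F$ put
$$g_s(y)=\inf\{\sigma+|y-\gamma(\sigma)|:\ \sigma\in I,\ |\sigma-s|\le1\}.$$
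This function is $1$-Lipschitz on $F$, and
\begin{equation}\label{gs}
s-1\le g_s(y)\le s+|y-\gamma(s)|.
\end{equation}

\begin{claim}\label{cl}
If $y\in B(\gamma(s),20)\cap B(\gamma(s'),20)$, then $g_s(y)=g_{s'}(y)$.
\end{claim}

By \eqref{sep} we have $|s-s'|<2/5$. If $1/2\le|\sigma-s|\le1$, then
$|y-\gamma(\sigma)|>30$, and so $\sigma+|y-\gamma(\sigma)|>s+29>g_s(y)+9$. Hence the
infimum defining $g_s(y)$ may be restricted to $|\sigma-s|\le1/2$. These $\sigma$ are
admissible for $s'$, so $g_{s'}(y)\le g_s(y)$. The claim follows by symmetry.

\smallskip
By Claim \ref{cl}, the formula
$$g(y)=(g_s(y)-20)^+\,\min\{1,(11-\dist(y,\gamma(I)))^+\},\qquad y\in B(\gamma(s),20),$$
together with $g=0$ outside these balls, defines a continuous function
$g:F\to[0,\infty)$. By \eqref{gs},
\begin{equation}\label{g}
g=(g_s-20)^+\quad\text{and}\quad s-21\le g\le(s-10)^+\qquad\text{on }B(\gamma(s),10).
\end{equation}

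For $a\ge0$ let $\kappa_a$ be the homeomorphism of $\R$ that fixes $(-\infty,9]$, maps
$[9,10+a]$ affinely onto $[9,10]$, and equals $t-a$ for $t\ge10+a$. With
$s(t)=\min\{(t-10)^+,L\}$, define
$$\Theta_1(t,y,v)=(t,\,y+\gamma(s(t)),\,v),\qquad
\Theta_2(t,y,v)=(\kappa_{g(y)}(t),\,y,\,v).$$
Both are homeomorphisms of $E$, and $\Theta_1$ is $(K+1)$-bilipschitz. The map
$\Theta=\Theta_2\circ\Theta_1$ satisfies (1).

For $p\in\{t\le8\}$, (2) holds with $\Theta_p=\mathrm{id}$. Let $p=(t,y,v)\in W$ and
$s=s(t)$, and let $(t',y',v')\in B(\Theta_1(p),1)$. Then $y'\in B(\gamma(s),9)$. If
$g(y')>0$, then \eqref{g} gives $s>10$. In that case $t\ge s+10$, so
$t'>s+9>10+g(y')$. Thus, whether $g(y')$ vanishes or not,
\begin{equation}\label{shear}
\Theta_2(t',y',v')=\big(t'-(g_s(y')-20)^+,\,y',\,v'\big).
\end{equation}
The right side defines a $2$-bilipschitz homeomorphism of $E$. Since $\Theta_1$ maps
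$B(p,1/M)$ into $B(\Theta_1(p),1)$, (2) follows.

Finally, $t\le s+18$ for $p\in W$. By \eqref{g} and \eqref{shear}, the first coordinate of
$\Theta(p)$ is at most $s+18-(s-21)=39$. The second has norm at most $8+K\le M$. Together
with (1), this gives (3).
\end{proof}

We now define
$$D=\Theta(D_0),\qquad\Sigma=\Theta(\Sigma_0),\qquad D'=\Theta(D_0'),$$
and we write $d(x)=\dist(x,\Sigma)$ and $d_0(p)=\dist(p,\Sigma_0)$. Note that
$d_0\ge|u|$. By Lemma \ref{fold}(2),
\begin{equation}\label{ball}
\Theta(B(p,r))\supset B(\Theta(p),r/M)\qquad(p\in V,\ 0<r\le1/M).
\end{equation}
In particular $\Theta^{-1}=\Theta_p^{-1}$ near $\Theta(p)$, so the lengths of a path in $V$
and of its image differ by a factor of at most $M$. Applying \eqref{ball} at the points of
$\Sigma_0$, we obtain
\begin{equation}\label{depth}
d(\Theta(p))\ge M^{-1}\min\{d_0(p),1/M\}\qquad\text{for all }p\in E.
\end{equation}

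Next we need a direction transversal to $\Sigma_0$. Put
$\chi(\rho)=\min\{\rho/2,1,(6-\rho)/2\}$ for $0\le\rho\le6$. For $|s|\le1$,
\begin{equation}\label{chi}
\rho\mapsto\rho+s\chi(\rho)\ \text{ is an increasing bijection of $[0,6]$ taking $3$ to $3+s$.}
\end{equation}
Define $\xi(t,b_k+\rho\omega)=(1,\chi(\rho)\omega)$ for $|\omega|=1$ and $0\le\rho\le6$,
and $\xi=(1,0)$ elsewhere. Then $|\xi|=1$, and $\xi$ is $2$-Lipschitz. Moreover,
\begin{equation}\label{push}
u(p+s\xi(p))\le-s\qquad\text{if }u(p)\le0\text{ and }0\le s\le1.
\end{equation}
Indeed, $u(p)\le0$ means that $t\ge0$ and that, for each $k$, either $t\ge H_k$ or
$\rho_k\ge3$. The displacement increases $t$ by $s$. If $\rho_k\ge3$, then the new value of
$\rho_k$ is at least $3+s$: this follows from \eqref{chi} when $\rho_k\le6$, and it is
clear when $\rho_k>6$.

\begin{lem}\label{finger}
There is a homeomorphism $\Psi:E\to E$ that maps each $Z_k$ onto itself and fixes all other
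points, and that has the following properties.
\begin{enumerate}
\item $\Psi(\{t>1\})=\{u<-1\}$ and $\Psi(\{t<-1\})=\{u>1\}$.
\item If $|s|\le1$ and $p=\Psi(0,w)$, then $\Psi(s,w)=p+s\xi(p)$ and $u(\Psi(s,w))=-s$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$, and write $H=H_k$ and $\rho=\rho_k$. On $Z_k$ we have
$u=\max\{-t,\min\{H-t,3-\rho\}\}$. We regard this as a function on the plane rectangle
$\Pi=[-2,H+2]\times[0,6]$ with coordinates $(t,\rho)$. For $|s|\le1$, its level set
$\Gamma_s=\{u=-s\}$ is the polygonal arc with successive vertices
$$(H+s,0),\quad(H+s,3+s),\quad(s,3+s),\quad(s,6).$$
By \eqref{chi}, the map $(t,\rho)\mapsto(t+s,\rho+s\chi(\rho))$ takes $\Gamma_0$
bijectively onto $\Gamma_s$. Choose a homeomorphism $\pi=(\pi_1,\pi_2):[0,6]\to\Gamma_0$
with $\pi(0)=(H,0)$ and $\pi(6)=(0,6)$, and put
$$\psi(s,\rho)=\big(\pi_1(\rho)+s,\ \pi_2(\rho)+s\chi(\pi_2(\rho))\big),\qquad|s|\le1.$$
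This is a continuous bijection, hence a homeomorphism, of $[-1,1]\times[0,6]$ onto the band
$\{|u|\le1\}\subset\Pi$. It satisfies $\psi(s,6)=(s,6)$ and $\psi(s,0)=(H+s,0)$.

Let $\psi$ be the identity on the three sides $t=-2$, $t=H+2$ and $\rho=6$ of $\Pi$. On the
side $\rho=0$, let it map $[-2,-1]$ onto $[-2,H-1]$ and $[1,H+2]$ onto $[H+1,H+2]$ by
increasing affine maps. Now $\psi$ takes the boundaries of the rectangles
$\Pi\cap\{t\le-1\}$ and $\Pi\cap\{t\ge1\}$ homeomorphically onto the boundaries of the
polygonal discs $\{u\ge1\}$ and $\{u\le-1\}$, respectively. By the Schoenflies theorem,
$\psi$ extends to a homeomorphism $(\psi_1,\psi_2)$ of $\Pi$.

Define $\Psi$ on $Z_k$ by
$$\Psi(t,b_k+\rho\omega)=\big(\psi_1(t,\rho),\ b_k+\psi_2(t,\rho)\,\omega\big),
\qquad|\omega|=1.$$
Since $\psi$ maps the side $\rho=0$ onto itself, this is a homeomorphism of $Z_k$. It is the
identity on the boundary of $Z_k$. The cylinders form a locally finite family, so these maps
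extend by the identity to a homeomorphism of $E$. Properties (1) and (2) hold in each $Z_k$
by construction. Outside the cylinders they follow directly from the definitions of $u$ and
$\xi$.
\end{proof}

The map $\Psi$ moves some points a long way. Conjugating it by $\Theta$ removes this defect.

\begin{lem}\label{flat}
The homeomorphism $\Phi=\Theta\circ\Psi\circ\Theta^{-1}$ maps $\{t>0\}$, $\{t=0\}$ and
$\{t<0\}$ onto $D$, $\Sigma$ and $D'$, respectively. For all $(s,w)\in E$,
$$|\Phi(s,w)-\Phi(0,w)|\le5M|s|\qquad\text{and}\qquad d(\Phi(s,w))\ge\frac{|s|}{8M^3}.$$
\end{lem}

\begin{proof}
The first assertion follows from Lemmas \ref{fold}(1) and \ref{finger}. The map $\Phi$
preserves each set $\Theta(Z_k)$ and fixes all other points. By Lemma \ref{fold}, these sets
have diameter at most $2M$. Hence
\begin{equation}\label{move}
|\Phi(x)-x|\le2M\qquad(x\in E).
\end{equation}

If $|s|\le1$, then $\Phi(s,w)=\Theta(\Psi(s,w))$. By Lemma \ref{finger}(2), the points
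$\Psi(0,w)$ and $\Psi(s,w)$ are joined by a segment of length $|s|$ in $V$. So
$|\Phi(s,w)-\Phi(0,w)|\le M|s|$. If $|s|>1$, then \eqref{move} gives the bound
$|s|+4M\le5M|s|$.

For the second inequality, let $p=\Psi(\Theta^{-1}(s,w))$. Since $\Theta$ fixes the slab
$\{|t|\le1\}$ pointwise, Lemma \ref{finger} gives $|u(p)|\ge\min\{|s|,1\}$. By
\eqref{depth},
$$d(\Phi(s,w))\ge M^{-1}\min\{|s|,1/M\},$$
which suffices when $|s|\le8M$. When $|s|>8M$, \eqref{move} gives
$d(\Phi(s,w))\ge|s|-4M\ge|s|/2$.
\end{proof}

In particular, $D$ and $D'$ are unbounded domains whose common boundary in $E$ is $\Sigma$.

\begin{lem}\label{unif}
The domain $D$ is $c$-uniform with an absolute constant $c$.
\end{lem}

\begin{proof}
Let $x_1,x_2\in D$, $r=|x_1-x_2|$, $p_i=\Theta^{-1}(x_i)$ and $\delta=1/(20M^2)$. We may
assume that $d(x_1)<2r$.

\smallskip
\noindent\emph{Case 1: $r\le\delta$.}
Choose $a\in\Sigma_0$ with $|x_1-\Theta(a)|<2r$. By \eqref{ball},
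$p_i=\Theta_a^{-1}(x_i)$. Hence $p_i\in B(a,3Mr)$ and $|p_1-p_2|\le Mr$. Put
$$\sigma=4Mr<1/2,\qquad q_i=p_i+\sigma\xi(p_i).$$
Then $|q_1-q_2|\le(1+2\sigma)Mr\le\sigma/2$. By \eqref{push}, we have $u\le-s$ at the point
of $[p_i,q_i]$ at distance $s$ from $p_i$. Since $u$ is $1$-Lipschitz, $u\le-\sigma/2$ on
$[q_1,q_2]$.

The polygon $p_1q_1q_2p_2$ therefore lies in $D_0$, has length at most $10Mr$, and satisfies
Definition \ref{def-u}(1) in $D_0$ with constant $3$. It is contained in
$B(a,7Mr)\subset B(a,1/M)$. By Lemma \ref{fold}(2) and \eqref{depth}, its image under
$\Theta$ satisfies both conditions of Definition \ref{def-u} with constant $10M^2$.

\smallskip
\noindent\emph{Case 2: $r>\delta$.}
By Lemma \ref{fold},
\begin{equation}\label{compl}
E\setminus D=\{t\le0\}\cup\bigcup_k\big(A_k\times[40k-3,40k+3]\big)
\end{equation}
for certain sets $A_k\subset[0,39]\times F$. From each $x_i$ we build a path $\alpha_i$ in
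three steps.

If $d(x_i)\ge M^{-2}$, the first step is omitted and $z_i=x_i$. Otherwise $d_0(p_i)<1/M$ by
\eqref{depth}, and we follow the path $s\mapsto\Theta(p_i+s\xi(p_i))$, $0\le s\le1/M$. Up to
time $s$ its length is at most $Ms$. At time $s$ we have $d\ge s/M$, by \eqref{push} and
\eqref{depth}. So this path has length at most $1$, and it ends at a point $z_i$ with
$d(z_i)\ge M^{-2}$.

In the second step, choose $k$ so that the last coordinate $v$ of $z_i$ satisfies
$|v-40k|\le20$. Move $v$ away from $40k$ until $|v-40k|=20$. Since the norm is a maximum
norm, the distances to $\{t\le0\}$ and to the $k$th product in \eqref{compl} do not decrease.
The distances to the other products are at least $17$. Thus $d\ge M^{-2}$ on this segment,
whose length is at most $20$.

In the third step, increase $t$ by $40+r$. After an increase by $s$, the distance to
$\{t\le0\}$ is at least $M^{-2}+s$, and the distance to each product in \eqref{compl} is at
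least $\max\{17,s-39\}$. Hence $d\ge(1+s)/M^2$.

It follows that $\ell(\alpha_i)\le61+r$, and that the length of $\alpha_i$ up to any of its
points $z$ is at most $21M^2d(z)$. The terminal points of $\alpha_1$ and $\alpha_2$ lie in
$\{t\ge40+r\}$, at distance at most $r+42$ from each other. On the segment between them,
$d\ge1+r$. This segment and the paths $\alpha_i$ form a path from $x_1$ to $x_2$ of length at
most
$$164+3r\le\min\{164(1+r),\ (3+164/\delta)\,r\}.$$
Both conditions of Definition \ref{def-u} follow.
\end{proof}

\begin{lem}\label{long}
If $D'$ is $c'$-John or $c'$-quasiconvex, then $c'\ge(H_k-1)/(2M^2)$ for every $k$.
\end{lem}

\begin{proof}
Let $x=\Theta(H_k-1,b_k)\in D'$, and let $\alpha\subset D'$ be a rectifiable arc from $x$ to a
point $(-S,b_k)$, where $S\ge1$. Let $z$ be the first point of $\alpha$ with $t=0$. Apart from
its last point, $\Theta^{-1}(\alpha[x,z])$ lies in the component
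$\{0<t<H_k,\ \rho_k<3\}\subset V$ of $D_0'\cap\{t>0\}$. Its length is at least $H_k-1$, so
$$\ell(\alpha[x,z])\ge(H_k-1)/M.$$

For $S=1$ both ends of $\alpha$ lie in $\Theta(Z_k)$, so their distance is at most $2M$. This
proves the lemma in the quasiconvex case.

For the John case take $S\ge H_k$. Then both subarcs determined by $z$ have length at least
$(H_k-1)/M$. Also $d(z)\le3$, because $\rho_k\le3$ at $z$ and
$\{t=0,\ \rho_k=3\}\subset\Sigma$. Hence $c'\ge(H_k-1)/(3M)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

Let $R(t,w)=(-t,w)$ and
$$f=\Phi\circ R\circ\Phi^{-1}.$$
By Lemma \ref{flat}, $f$ is an involution of $E$ that fixes $\Sigma$ pointwise and exchanges
$D$ and $D'$. Assertion (1) is Lemma \ref{unif}.

For $x=\Phi(s,w)$ and $a\in\Sigma$, Lemma \ref{flat} gives
$$|f(x)-x|\le10M|s|\le80M^4d(x)\le80M^4|x-a|.$$
Thus $|f(x)-a|\le(1+80M^4)|x-a|$. The reverse inequality follows on replacing $x$ by $f(x)$.
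In particular $f$ extends to a homeomorphism of $\dot E$ that fixes $\infty$. For a quadruple
as in Definition \ref{def-qm} with $A=\Sigma\cup\{\infty\}$, each factor that occurs in the
cross ratio is a distance from a point of $\Sigma$. This proves (2).

If $\dim E=\infty$, then $\sup_kH_k=\infty$. If $\dim E=n$, then
$\max_kH_k-1=L+9\ge2^{(n-2)/3}/11$. So (3) follows from Lemma \ref{long}. \qed

\begin{rem}
There are also counterexamples with bounded domains. The inversion
$\iota_p(x)=(x-p)/|x-p|^2$ is a QM homeomorphism of $\dot E$, and so is its inverse; see
\cite{Vai2,Vai5}. Let $\dim E=\infty$, and take $p\in D'$ and $q\in D$. The domains
$\iota_p(D)$ and $\iota_q(D')$ are bounded. By Theorem \ref{ThmA}, the first is uniform and
the second is not. The map $\iota_q\circ f\circ\iota_p^{-1}$ is a homeomorphism between their
closures that is QM relative to the boundary.
\end{rem}

\section{The proof of Theorem \ref{thm2}}\label{sec-4}

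\noindent{\bf Basic assumption B.}
In this section $D$, $D'$ and $f$ are as in Open Problem \ref{op}, and $\partial D$ is
$N$-doubling. Primes indicate images under $f$. Note that $f(\partial D)=\partial D'$.

\medskip
\noindent{\bf Constants.}
With $c_2$ from Theorem \ref{ThmD}, we put
\begin{enumerate}
\item $\lambda=1+2c_2$, \ $\mu_1=\max\{1,\eta(5\lambda^2)\}$, \ $\mu_2=6\mu_1$, \
$\mu_3=8\mu_2$;
\item $\mu_4=200(\mu_3+3)$, \ $\mu_5=1/\eta^{-1}(\mu_4^{-2})$;
\item $P=N^m+2$, where $m$ is the least integer with $2^m>6\mu_5+2$;
\item $\Lambda=(8P)^{\log_2(1+8\mu_3)}$.
\end{enumerate}
Only $P$ and $\Lambda$ depend on $N$. Since $N\ge2$, we have $200\Lambda\le N^C$ with
$C=C(c,\eta)$.

\subsection{Several lemmas}

The first lemma is the comparison with boundary points. Its conclusion is the min-max
property of Gehring and Hag \cite{GH}, and it plays the role of the first part of Theorem
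\ref{ThmC}. We prove it in the form that we need.

\begin{lem}\label{minmax}
Let $x_1,x,x_2$ lie in this order on a $2$-neargeodesic in $D$. Then, for every finite
$a'\in\partial D'$,
$$\min_{j=1,2}|x_j'-a'|\le\mu_2|x'-a'|\qquad\text{and}\qquad
|x'-a'|\le\mu_2\max_{j=1,2}|x_j'-a'|.$$
\end{lem}

\begin{proof}
We may assume that the three points are distinct. Theorem \ref{ThmD}, applied to the subarc
from $x_1$ to $x_2$, shows that for every finite $a\in\partial D$,
\begin{equation}\label{mmD}
\min_j|x_j-a|\le\lambda|x-a|\qquad\text{and}\qquad|x-a|\le\lambda\max_j|x_j-a|.
\end{equation}

\begin{claim}\label{cl2}
For distinct $a,b\in\partial D$, we have $\min_j\tau(a,x_j,x,b)\le5\lambda^2$.
\end{claim}

If $a$ or $b$ is $\infty$, this follows at once from \eqref{mmD}. Let both be finite, and put
$h=|a-b|$. If $|x-a|\le h/(2\lambda)$, choose $j$ with $|x_j-a|\le\lambda|x-a|$. Then
$|x_j-b|\ge h/2$ and $|x-b|\le3h/2$, so $\tau(a,x_j,x,b)\le3\lambda$. Otherwise choose $j$
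with $|x-b|\le\lambda|x_j-b|$. Since $|x_j-a|\le|x_j-b|+h$,
$$\tau(a,x_j,x,b)\le\frac{|x-b|}{|x-a|}+\frac{h}{|x-a|}\cdot\frac{|x-b|}{|x_j-b|}
\le1+2\lambda+2\lambda^2.$$
The claim is proved.

\smallskip
Since $f$ is $\eta$-QM rel $\partial D$, Claim \ref{cl2} gives
\begin{equation}\label{mm}
\min_j\tau(a',x_j',x',b')\le\mu_1\qquad\text{for distinct }a',b'\in\partial D'.
\end{equation}
If $D'$ is unbounded, apply \eqref{mm} to the pairs $(a',\infty)$ and $(\infty,a')$.

Let $D'$ be bounded, and put $\Delta=\diam D'=\diam\partial D'$. Choose $b'\in\partial D'$
with $|x'-b'|\ge\Delta/3$. If $b'=a'$, the first inequality of the lemma is trivial. Otherwise
\eqref{mm} gives it with the constant $3\mu_1$. The second inequality is trivial if
$\max_j|x_j'-a'|\ge\Delta/6$. Otherwise choose $b'\in\partial D'$ with $|a'-b'|\ge\Delta/3$.
Then $|x_j'-b'|\ge\Delta/6$ for both $j$, and \eqref{mm} for the pair $(b',a')$ gives the
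inequality with the constant $6\mu_1$.
\end{proof}

The next lemma is a quantitative form of the known invariance of the doubling property
(compare \cite{TV}).

\begin{lem}\label{count}
If $X'\subset\partial D'\cap E'$ is $s$-separated and $\diam X'\le\mu_4s$, then $X'$ has at
most $P$ points.
\end{lem}

\begin{proof}
We may assume that $X'$ is finite and has more than four points. All its cross ratios are at
least $\mu_4^{-2}$. Hence all cross ratios in $X=f^{-1}(X')\setminus\{\infty\}$ are at least
$1/\mu_5$. Exchanging the two middle points, we see that they are also at most $\mu_5$.

Let $a,b$ be a closest pair in $X$, and put $h=|a-b|$. For distinct
$x,y\in X\setminus\{a,b\}$,
$$|a-x|\,|b-y|\le\mu_5h\,|x-y|\le3\mu_5h\max\{|a-x|,|b-y|\}.$$
So $\min\{|a-x|,|b-y|\}\le3\mu_5h$, and at most one point of $X$ lies outside
$\overline B(a,(3\mu_5+1)h)$. The part of $\partial D$ in this ball is covered by $N^m$ balls
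of radius less than $h/2$, each of which contains at most one point of $X$. Thus $X$ has at
most $N^m+1$ points.
\end{proof}

The last lemma takes over the part played by the CQH hypothesis in the length estimates of
\cite{HLVW}.

\begin{lem}\label{short}
Let $\beta\subset D'$ be an arc with distinct end points $z$ and $w$, and let $r>0$. Assume
that $\diam\beta\le\mu_3r$ and that $d_{D'}\ge r$ on $\beta$. Then $z$ and $w$ are joined in
$D'$ by a polygon of length at most $\Lambda r$ on which $d_{D'}\ge r/100$.
\end{lem}

\begin{proof}
Let $Y$ be the quotient of $E'$ by the line spanned by $w-z$.

\smallskip
\noindent\emph{Case 1: the unit sphere of $Y$ has a $\frac14$-separated subset
$\{\bar y_0,\dots,\bar y_P\}$.}
Choose representatives $y_j\in E'$ with $|y_j|\le2$. Let $\alpha_j$ be the polygon with
successive vertices
$$z,\quad z+ry_j,\quad w+ry_j,\quad w.$$
It lies in $\overline B(z,(\mu_3+2)r)$, and its length is at most $(\mu_3+4)r\le\Lambda r$.

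Suppose that for every $j$ there are $p_j\in\alpha_j$ and $a_j\in\partial D'$ with
$|p_j-a_j|<r/100$. Then $p_j$ is at distance more than $0.99r$ from $z$ and from $w$. So the
class of $p_j-z$ in $Y$ is $s_j\bar y_j$ with $s_j\ge0.49r$. For $i\ne j$ with $s_i\le s_j$,
$$s_i|\bar y_i-\bar y_j|\le|s_i\bar y_i-s_j\bar y_j|+(s_j-s_i)
\le2|s_i\bar y_i-s_j\bar y_j|\le2|p_i-p_j|.$$
Hence $|p_i-p_j|>0.06r$. The $P+1$ points $a_j$ are therefore $(r/100)$-separated, and they
lie in $\overline B(z,(\mu_3+3)r)$. This contradicts Lemma \ref{count}. So some $\alpha_j$
stays at distance at least $r/100$ from $\partial D'$, and in particular it lies in $D'$.

\smallskip
\noindent\emph{Case 2: there is no such subset.}
Then $n=\dim E'$ is finite. Take a maximal $\frac14$-separated subset of the unit sphere of
$Y$. It has at most $P$ points, and the closed balls of radius $1/2$ about them cover the shell
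$\{3/4\le|y|\le1\}$. The shell has at least a quarter of the volume of the unit ball. Hence
$P\,2^{-(n-1)}\ge1/4$, that is, $2^n\le8P$.

By \eqref{pack}, a maximal $(r/4)$-separated subset of $\beta$ has at most
$(1+8\mu_3)^n\le\Lambda$ points. The open balls of radius $r/4$ about these points cover the
connected set $\beta$. So there is a chain of distinct balls, each meeting the next, that
begins with one containing $z$ and ends with one containing $w$. The polygon from $z$ through
their centers to $w$ has at most $\Lambda+1$ sides. Each side is shorter than $r/2$ and has its
ends on $\beta$. This polygon has the required properties.
\end{proof}

\subsection{The proof of Theorem \ref{thm2}}

Let $x_1',x_2'\in D'$ and $r=|x_1'-x_2'|$. We may assume that $d_{D'}(x_1')<2r$. Let $\gamma$
be a $2$-neargeodesic from $x_1$ to $x_2$ in $D$, and let $\gamma'=f(\gamma)$.

Choose $a'\in\partial D'$ with $|x_1'-a'|<2r$. By the second inequality of Lemma \ref{minmax},
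$\gamma'\subset\overline B(a',3\mu_2r)$. Hence
\begin{equation}\label{d1}
\diam\gamma'\le6\mu_2r.
\end{equation}
Given $x'\in\gamma'$, choose $b'\in\partial D'$ with $|x'-b'|\le2d_{D'}(x')$. By the first
inequality of Lemma \ref{minmax}, the subarcs $\gamma'[x_1',x']$ and $\gamma'[x',x_2']$ cannot
both leave $\overline B(b',2\mu_2d_{D'}(x'))$. Hence
\begin{equation}\label{d2}
\min_{j=1,2}\diam\gamma'[x_j',x']\le4\mu_2\,d_{D'}(x').
\end{equation}

We now cut $\gamma'$ dyadically. By continuity there is $z_0\in\gamma'$ for which
$\gamma'[x_1',z_0]$ and $\gamma'[z_0,x_2']$ have the same diameter $\Delta>0$. For $i\ge1$ let
$z_i$ be the first point of $\gamma'$ with $\diam\gamma'[x_1',z_i]=2^{-i}\Delta$. Put
$r_i=2^{-i}\Delta/\mu_3$ for $i\ge0$.

On $\gamma'[x_1',z_0]$, the minimum in \eqref{d2} is attained for $j=1$. So the piece
$\gamma'[z_{i+1},z_i]$ has diameter at most $\mu_3r_i$, and on it
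$$d_{D'}\ge2^{-i-1}\Delta/(4\mu_2)=r_i.$$
By Lemma \ref{short}, we can replace this piece by a polygon $\alpha_i$ with the same ends such
that $\ell(\alpha_i)\le\Lambda r_i$ and $d_{D'}\ge r_i/100$ on $\alpha_i$.

Since $z_i\to x_1'$, the polygons $\alpha_i$ and the point $x_1'$ form a rectifiable path in $D'$
from $x_1'$ to $z_0$. Its length from $x_1'$ to a point $z\in\alpha_i$ is at most
$$\sum_{l\ge i}\Lambda r_l=2\Lambda r_i\le200\Lambda\,d_{D'}(z).$$
We treat $\gamma'[z_0,x_2']$ in the same way, starting from $x_2'$. By \eqref{d1}, the two paths
together have length at most $4\Lambda r_0\le3\Lambda r$. Thus $D'$ is $200\Lambda$-uniform, and
$200\Lambda\le N^C$. \qed

\subsection{The proof of Corollary \ref{cor}}

The assertion for $\dim E=\infty$ and the lower bound are contained in Theorem \ref{thm1}. If
$\dim E=n$, then $\partial D$ is $5^n$-doubling, and Theorem \ref{thm2} gives the upper bound.
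Finally, with $N=5^n$ we have $2^{n/3}\ge N^{1/7}$. So the $n$-dimensional examples of Theorem
\ref{thm1} require $c'\ge N^{1/7}/K_0$. \qed

\begin{rem}
Our counterexamples depend on the shape of $\partial D$. We do not know whether the conclusion
of Open Problem \ref{op} can also fail when $D$ is the unit ball of an infinite-dimensional
Hilbert space.
\end{rem}

\end{document}
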